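\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\de}{\partial}
\newcommand{\debar}{{\overline{\partial}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
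\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Yuk}{\operatorname{Yu}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Complete period maps and Yukawa algebras]{Algebraic models of complete period maps and the formality problem for Yukawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact complex manifold we give a closed formula for an $L_\infty$ model of the period map of the whole Hodge filtration, and we deduce models for Schubert conditions. We determine which compact K\"ahler manifolds with $c_1=0$ have a formal Yukawa algebra. Among smooth hypersurfaces of dimension at least two and positive geometric genus, we prove that only quartic surfaces have a Yukawa algebra which reduces to the Yukawa coupling.
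\end{abstract}

\maketitle

\section*{Introduction}

We start with the geometric picture. Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ and let $B$ be the base of its Kuranishi family. As $u$ varies in $B$, the Hodge filtration of $X_u$ moves inside the fixed space $H^*(X,\C)$. Its $p$th step defines the $p$th period map, and we call the variation of the whole flag the complete period map. Incidence conditions with the initial flag cut out subspaces of $B$, such as
\[Y_B=\{u\in B\mid F^nH^n(X_u,\C)\subseteq F^1H^n(X,\C)\}.\]
The equations of $Y_B$ begin in degree $n$ with the Yukawa coupling, so the first approximation to $Y_B$ is the \emph{Yukawa cone}
\[C_X=\{\xi\in H^1(X,\Theta_X)\mid \bi_\xi^n\colon H^0(X,\Omega^n_X)\to H^n(X,\Oh_X)\text{ vanishes}\},\]
where $\bi_\xi$ is contraction with $\xi$. We regard $B$, $Y_B$ and $C_X$ as formal germs of schemes.

Fiorenza and Manetti \cite{FM2} showed that period maps come from $L_\infty$ morphisms defined on the Kodaira--Spencer algebra $KS_X$, with infinite dimensional targets. Bandiera and Manetti \cite{BM} then proved three results. For $X$ K\"ahler, they found an explicit model of the $n$th period map with minimal target \cite[Thm.~6.9]{BM}. They deduced a model of the Yukawa algebra $\Yuk_X$, the derived version of $Y_B$ \cite[Thm.~8.2]{BM}; its brackets of order greater than $n$ contain Green's operator. Finally they showed that $\Yuk_X$ is formal for a K3 surface, so that $Y_B\cong C_X$ in that case \cite[Thm.~9.2]{BM}.

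There is related work on the other steps of the filtration. In the K\"ahler case, a lifting of the period maps to automorphisms of $H^*(X,\C)$ is constructed in \cite{FM3}. Di Natale and Holstein \cite{DH} construct a global derived period map for projective families. Liu and Shen \cite{LS1,LS2} express sections of all the Hodge bundles of an ordinary K\"ahler family through the Beltrami differential and Green's operator.

Our first result (Theorem~\ref{thm.period}) is an explicit model of the \emph{complete} period map of an \emph{arbitrary compact complex manifold}. Its target is finite dimensional and has finitely many brackets, all of which vanish if the Fr\"olicher spectral sequence degenerates at $E_1$. The morphism is given by the unipotent factor in the Gauss decomposition of the operator
\[\pi\,(1-\de h)^{-1}\,e^{\bi_\xi}\,(1-h\de-h\bl_\xi)^{-1}\,\imath\]
on Dolbeault cohomology; the notation is recalled in Section~\ref{sec.review}. For K\"ahler manifolds, one block of this morphism is that of \cite{BM}, and on ordinary Beltrami differentials it gives the formula of Liu and Shen. As a consequence we get models for all the conditions $F^iH^*(X_u,\C)\subseteq F^jH^*(X,\C)$, $j\le i$, again without a K\"ahler hypothesis (Theorem~\ref{thm.schubert}).

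We then ask how far the theorem on K3 surfaces extends. It has two natural generalizations. One is formality. The other is that $\Yuk_X$ be \emph{conical}, meaning that it has a minimal model whose only bracket is the Yukawa coupling. Our second result (Theorem~\ref{thm.CY}) settles formality for compact K\"ahler manifolds with $c_1=0$:
\[\Yuk_X\text{ is formal}\iff n=2\ \text{ or }\ Y_B=B.\]
It also shows that $\Yuk_X$ is conical when a finite \'etale cover of $X$ is a product of tori and hyperk\"ahler manifolds.

This suggests that $\Yuk_X$ might be conical for every Calabi--Yau manifold. Our last result (Theorem~\ref{thm.hyp}), whose proof is the longest, disproves this in every dimension $n\ge3$. For \emph{every} smooth hypersurface $X\subset\proj^{n+1}$ of degree $d\ge n+2$,
\[\Yuk_X\text{ is conical}\iff \Yuk_X\text{ is formal}\iff Y_B\cong C_X\iff (n,d)=(2,4).\]
For instance, $Y_B$ is not a cone for any smooth quintic threefold. The obstruction always lies in order $n+1$, so already the first bracket containing Green's operator cannot be removed. We do not classify the remaining Calabi--Yau manifolds with conical Yukawa algebra.

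\section{Review of formal maps, perturbations and period maps}\label{sec.review}

We work over $\C$, with the Koszul sign rule and the conventions of \cite[\S3]{BM} on $L_\infty[1]$ algebras. A \emph{coefficient algebra} is a finite dimensional nilpotent commutative $\mathbb Z$-graded DG-algebra $(\fa,d_\fa)$, and $\fa^+=\C\oplus\fa$. A sequence of linear maps $f_k\colon V^{\odot k}\to W$, $k\ge1$, of a fixed degree is encoded by the \emph{formal map}
\[f(x)=\sum_{k\ge1}\frac1{k!}f_k(x^{\odot k}),\qquad x\in(V\otimes\fa)^0.\]
One recovers $f_k$ by taking $x=\sum v_i\otimes t_i$ with $t_i^2=0$. In particular an $L_\infty[1]$ structure is a formal map $q$ of degree one, with Maurer--Cartan equation $d_\fa(x)+q(x)=0$. The following criterion is standard.

\begin{lemma}\label{lem.yoneda}
A formal map $f\colon V\to W$ of degree zero between $L_\infty[1]$ algebras is an $L_\infty[1]$ morphism if and only if it preserves Maurer--Cartan elements for every coefficient algebra.
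\end{lemma}

\begin{proof}
Elements of $(V\otimes\fa)^0$ correspond to morphisms of graded coalgebras $\fa^\vee\to\bigoplus_{k>0}V^{\odot k}$. Maurer--Cartan elements correspond to those commuting with the differentials, and $f$ acts by composition. The claim follows because $\bigoplus_{k>0}V^{\odot k}$ is the union of its finite dimensional DG-subcoalgebras.
\end{proof}

Let $X$ be a compact complex manifold of dimension $n$, with a Hermitian metric. Let $(A,d=\de+\debar)$ be its de Rham complex and $H\subset A$ the space of $\debar$-harmonic forms, with inclusion $\imath$ and projection $\pi$. If $G_\debar$ is Green's operator, then $h=-\debar^*G_\debar$ has bidegree $(0,-1)$ and
\[[\debar,h]=\imath\pi-1,\qquad h\imath=\pi h=h^2=0.\]
Let $\epsilon\in(\End(A)\otimes\fa^+)^1$ be congruent to $\de$ modulo $\fa$. Then $h\epsilon$ is nilpotent, and we put
\[\imath_\epsilon=(1-h\epsilon)^{-1}\imath,\quad \pi_\epsilon=\pi(1-\epsilon h)^{-1},\quad h_\epsilon=(1-h\epsilon)^{-1}h,\quad \delta_\epsilon=\pi\epsilon\,\imath_\epsilon.\]
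If $(d_\fa+\debar+\epsilon)^2=0$, the perturbation lemma \cite{HK} says that $(\imath_\epsilon,\pi_\epsilon,h_\epsilon)$ is a contraction of $(A\otimes\fa^+,d_\fa+\debar+\epsilon)$ onto $(H\otimes\fa^+,d_\fa+\delta_\epsilon)$.

For $\epsilon=\de$ we obtain a contraction of $(A,d)$ onto $(H,\delta)$, where $\delta=\delta_\de$, and all its operators preserve the Hodge filtration. By a dimension count, $\delta=0$ if and only if the Fr\"olicher spectral sequence degenerates at $E_1$.

Fix a nonempty subset $I\subseteq\{1,\dots,n\}$. Let $\chi_I\colon\End_I(A)\to\End(A)$ be the inclusion of the endomorphisms preserving $A^{\ge p,*}$ for all $p\in I$. The homotopy fibre of $\chi_I$ describes the deformations of this flag of subcomplexes. It is represented by the Fiorenza--Manetti cone \cite{FM1}, \cite[\S4]{BM}, an $L_\infty[1]$ structure on the mapping cone
\[C(\chi_I)[1]=\End_I(A)[1]\times\End(A).\]
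With $D=d_\fa+d$, the Maurer--Cartan equations for a pair $(l,m)$ are $(D+l)^2=0$ and $[D,m]=\frac{\ad m}{1-e^{-\ad m}}(l)$. Equivalently,
\begin{equation}\label{eq.cone}
e^{-m}De^m=D+l.
\end{equation}
For $\xi\in KS_X=(A_X^{0,*}(\Theta_X),-\debar,[-,-])$ put $\bl_\xi=[\de,\bi_\xi]$. The map $\bi$ is a Cartan homotopy whose boundary $\bl$ takes values in $\End_I(A)$. By \cite[Cor.~3.7]{FM2},
\begin{equation}\label{eq.FM}
KS_X[1]\to C(\chi_I)[1],\qquad \xi\mapsto(\bl_\xi,\bi_\xi),
\end{equation}
is therefore a strict morphism. It represents the period map: over an Artin ring $\fa^+$, the subcomplexes $e^{\bi_\xi}(A^{\ge p,*}\otimes\fa^+)$ form the Hodge filtration of the deformation defined by $\xi$ \cite[Thm.~5.1]{FM2}. As in \cite{BM}, an \emph{algebraic model} of the period map of type $I$ is a composition of \eqref{eq.FM} with a quasi-isomorphism.

\section{Algebraic models of complete period maps}

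We have a decomposition into associative subalgebras
\[\End(H)=\fp_I\oplus\fn_I,\qquad \fn_I=\sum_{p\in I}\Hom^*(H^{\ge p,*},H^{<p,*}),\]
where $\fp_I$ is the stabilizer of the spaces $H^{\ge p,*}$, $p\in I$. The algebra $\fn_I$ is nilpotent. Write $y_\fn$ for the component of $y$ in $\fn_I$, and $P_p$ for the projection of $H$ onto $H^{\ge p,*}$.

\begin{lemma}\label{lem.flag}
The polynomial formal map
\begin{equation}\label{eq.q}
q(x)=(1+x)\big((1+x)^{-1}\delta(1+x)\big)_\fn
\end{equation}
is an $L_\infty[1]$ structure on $\fn_I$, with $q_1(x)=[\delta,x]_\fn$. An element $x$ is Maurer--Cartan if and only if $(1+x)(H^{\ge p,*}\otimes\fa^+)$ is stable under $d_\fa+\delta$ for every $p\in I$.
\end{lemma}

\begin{proof}
Put $u=1+x$. We have
\[u^{-1}(d_\fa+\delta)u=d_\fa+u^{-1}d_\fa(x)+u^{-1}\delta u,\]
and the middle term lies in $\fn_I\otimes\fa$. So this operator preserves the flag exactly when $d_\fa(x)+q(x)=0$.

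Now let $\Oh$ be the algebra of formal functions on $\fn_I$, let $x\in(\fn_I\otimes\Oh)^0$ be the tautological element, and let $Q$ be the derivation of $\Oh$ with $Q(x)=-q(x)$. We must show that $Q^2=0$. By the same computation, $u^{-1}(Q+\delta)u$ preserves the flag. Hence so does its square, which is $Q^2+u^{-1}Q^2(x)$. Since $u^{-1}Q^2(x)$ lies in $\fn_I\otimes\Oh$, it vanishes. The formula for $q_1$ follows from $\delta\in\fp_I$.
\end{proof}

Geometrically, \eqref{eq.q} is the vector field induced by $\delta$ on the big cell of a graded flag variety; compare the nonabelian derived brackets of \cite{Ban}.

By induction on the nilpotency order of $\fa$, every $g\in1+(\End(H)\otimes\fa)^0$ has a unique Gauss decomposition $g=ub$ with $u-1\in\fn_I\otimes\fa$ and $b-1\in\fp_I\otimes\fa$. We write $u=\operatorname{unip}(g)$. If $p$ is the largest element of $I\cup\{0\}$ not exceeding $k$, then
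\begin{equation}\label{eq.unip}
\operatorname{unip}(g)=g\,(P_p\,gP_p)^{-1}\quad\text{on }H^{k,*},
\end{equation}
with the inverse taken on $H^{\ge p,*}\otimes\fa^+$. Indeed, both sides send $v$ to the unique element of $g(H^{\ge p,*}\otimes\fa^+)$ whose image under $P_p$ is $v$.

\begin{proposition}\label{prop.U}
The formal map
\[U\colon C(\chi_I)[1]\to\fn_I,\qquad U(l,m)=\operatorname{unip}(\pi_\de\,e^m\,\imath_{\de+l})-1,\]
is an $L_\infty[1]$ quasi-isomorphism.
\end{proposition}

\begin{proof}
The operator $g=\pi_\de e^m\imath_{\de+l}$ is congruent to $\pi_\de\imath_\de=1$ modulo $\fa$. Thus $U$ is defined, and it is a formal map by \eqref{eq.unip}.

Suppose that $(l,m)$ is Maurer--Cartan. By \eqref{eq.cone} and the perturbation lemma, $g$ is a composition of three chain maps, so that
\[(d_\fa+\delta)\,g=g\,(d_\fa+\delta_{\de+l}).\]
For $p\in I$ the operator $\delta_{\de+l}$ preserves $H^{\ge p,*}\otimes\fa^+$. Hence the image of this module under $g$ is stable under $d_\fa+\delta$. It is also the image under $\operatorname{unip}(g)$, so $U$ is a morphism by Lemmas~\ref{lem.flag} and~\ref{lem.yoneda}.

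The linear part of $U$ is $(l,m)\mapsto(\pi_\de m\imath_\de)_\fn$. It factors as
\[C(\chi_I)[1]\longrightarrow\End(A)/\End_I(A)\longrightarrow\End(H)/\fp_I.\]
The first arrow is a quasi-isomorphism because $\chi_I$ is injective. So is the second: as the contraction $(\imath_\de,\pi_\de,h_\de)$ is filtered, $m\mapsto\pi_\de m\imath_\de$ gives homotopy equivalences $\End(A)\to\End(H)$ and $\End_I(A)\to\fp_I$.
\end{proof}

\begin{theorem}\label{thm.period}
Let $X$ be a compact complex manifold of dimension $n$ and let $\emptyset\ne I\subseteq\{1,\dots,n\}$.
\begin{enumerate}
\item With the structure \eqref{eq.q} on $\fn_I$, the formal map $\sP_I\colon KS_X[1]\to\fn_I$,
\[\sP_I(\xi)=\operatorname{unip}\big(\pi(1-\de h)^{-1}e^{\bi_\xi}(1-h\de-h\bl_\xi)^{-1}\imath\big)-1,\]
is an algebraic model of the period map of type $I$.
\item If the Fr\"olicher spectral sequence degenerates at $E_1$, then $\fn_I$ has the trivial $L_\infty[1]$ structure. In this case, for $p\in I$ and a deformation $\xi$ over an Artin ring $\fa^+$, the $p$th step of the deformed Hodge filtration in cohomology is $(1+\sP_I(\xi))(H^{\ge p,*}\otimes\fa^+)$.
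\item If the metric is K\"ahler, the model of the complete period map, $I=\{1,\dots,n\}$, is
\[\sP(\xi)=\sum_{j\ge1}\sum_{k\ge0}\frac1{j!}\,\pi\,\bi_\xi^j\,(h\bl_\xi)^k\,\imath.\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), compose \eqref{eq.FM} with $U$.

In (2) we have $\delta=0$, hence $q=0$. Since $g$ is an isomorphism of complexes, also $\delta_{\de+\bl_\xi}=0$. Thus $e^{\bi_\xi}\imath_{\de+\bl_\xi}$ identifies $H^{\ge p,*}\otimes\fa^+$ with the cohomology of $e^{\bi_\xi}(A^{\ge p,*}\otimes\fa^+)$, while $\pi_\de$ identifies de Rham cohomology with $H$.

In (3) the K\"ahler identities give $\pi\de=\de\imath=[\de,h]=0$. As $[\de,\bl_\xi]=0$, the operator $\de$ kills $(h\bl_\xi)^k\imath$ for every $k$. Therefore $g=\pi e^{\bi_\xi}(1-h\bl_\xi)^{-1}\imath$. Since $\pi h=0$, the difference $g-1$ is the stated sum. It strictly lowers the holomorphic degree, so $\operatorname{unip}(g)=g$.
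\end{proof}

Restricting the operator in (3) to $H^{n,*}$ and polarizing gives \cite[Thm.~6.9]{BM}.

\section{$L_\infty$ models for Schubert conditions}

Let $1\le j\le i\le n$, and decompose
\[\fn_{\{i\}}=\fn'\oplus W,\qquad \fn'=\Hom^*(H^{\ge i,*},H^{j\le*<i,*}),\qquad W=\Hom^*(H^{\ge i,*},H^{<j,*}).\]
As $\delta$ preserves $H^{\ge j,*}$, the space $\fn'$ is an $L_\infty[1]$ subalgebra. It describes the deformations of $H^{\ge i,*}$ inside the subcomplex $H^{\ge j,*}$. Following \cite[Def.~8.1]{BM}, we define $\Yuk^{i,j}_X[1]$ as the homotopy fibre product of $\sP_{\{i\}}$ and the inclusion of $\fn'$.

Let $\bar\delta$ be the differential of $H^{<j,*}=H/H^{\ge j,*}$. For $x\in(\fn_{\{i\}}\otimes\fa)^0$, let $x_W$ be its component in $W$, and put $\delta^x=P_i\delta(1+x)P_i$.

\begin{theorem}\label{thm.schubert}
For every compact complex manifold $X$, a model of $\Yuk_X^{i,j}[1]$ is $KS_X[1]\times W[-1]$ with the structure
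\[q(\xi,sw)=\big(q(\xi),\,s(x_W-\bar\delta w-w\,\delta^x)\big),\qquad x=\sP_{\{i\}}(\xi).\]
If the Fr\"olicher spectral sequence degenerates at $E_1$, the second component is just $s\,x_W$.
\end{theorem}

\begin{proof}
Define a formal map on $\widetilde\fn=\fn_{\{i\}}\times W[-1]$ by the same formula, with $x$ as an independent variable and $q(x)$ as first component. Let $Q$ be the corresponding derivation, as in Lemma~\ref{lem.flag}. That lemma gives
\[(Q+\delta)(1+x)P_i=(1+x)P_i(Q+\delta^x).\]
Hence $Q(\delta^x)+(\delta^x)^2=0$, and $x_W$ intertwines $Q+\delta^x$ with $Q+\bar\delta$. In terms of $\nabla v=Q(v)+\bar\delta v-(-1)^{|v|}v\delta^x$, this says that $\nabla^2=Q^2$ and $\nabla x_W=0$. The definition of $Q$ on the new variables reads $\nabla w=x_W$. Thus $Q^2(w)=0$, and $\widetilde\fn$ is an $L_\infty[1]$ algebra.

The inclusion $\fn'\to\widetilde\fn$, $x\mapsto(x,0)$, is a strict morphism. It is a quasi-isomorphism, since its cokernel is a shifted cone of the identity of $W$. So the strict fibration $\widetilde\fn\to\fn_{\{i\}}$ replaces the inclusion of $\fn'$. Its pull-back along $\sP_{\{i\}}$ is obtained by substituting $x=\sP_{\{i\}}(\xi)$ \cite[Prop.~7.3]{BM}.
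\end{proof}

\begin{remark}
When $\delta=0$, the other determinantal loci $\Sigma_{i,j,p,q}$ in the introduction of \cite{BM} are also covered. By Theorem~\ref{thm.period}(2), their equations are the minors of order $q+1$ of $(1-P_j)(1+\sP_{\{i\}}(\xi))P_i$ in total degree $p$.
\end{remark}

From now on $X$ is K\"ahler, $n\ge2$ and $(i,j)=(n,1)$. Then $W=\Hom^*(H^{n,*},H^{0,*})$, and Theorem~\ref{thm.schubert} gives the model of $\Yuk_X=\Yuk_X^{n,1}$ found in \cite{BM}, with
\[x_W=\Phi(\xi):=\frac1{n!}\,\pi\,\bi_\xi^n(1-h\bl_\xi)^{-1}\imath.\]
Its quasi-isomorphism class does not depend on the metric, by \cite[Thm.~8.4]{BM}. Note that $W$ lies in degrees $\le0$ and that $W^0=\Hom(H^{n,0},H^{0,n})$.

\begin{definition}
We call $\Yuk_X$ \emph{conical} if $\Yuk_X[1]$ is quasi-isomorphic to $H^*(X,\Theta_X)[1]\times W[-1]$ with the structure $q(t,sw)=(0,s\,\bi_t^n/n!)$.
\end{definition}

Let $\gamma\colon H^*(X,\Theta_X)[1]\to KS_X[1]$ be a minimal model. Pulling back along $\gamma$ gives a minimal model of $\Yuk_X[1]$:
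\begin{equation}\label{eq.minimal}
H^*(X,\Theta_X)[1]\times W[-1],\qquad q(t,sw)=\big(q(t),\,s\,\Phi\gamma(t)\big).
\end{equation}

\begin{lemma}\label{lem.germ}
Assume that $B$ is smooth and $W^{-1}=0$. If $\Yuk_X$ is conical, then $Y_B\cong C_X$. If $\Yuk_X$ is formal, then $Y_B\cong C_X$ for $n=2$, and $Y_B=B$ for $n\ge3$.
\end{lemma}

\begin{proof}
Quasi-isomorphic minimal algebras are isomorphic, so the formal schemes defined by $q=0$ in their degree zero parts are isomorphic. For \eqref{eq.minimal} this scheme is $Y_B$, which proves the first claim. As $B$ is smooth, $q(t)$ vanishes on $H^1(X,\Theta_X)$. So the quadratic part of \eqref{eq.minimal} defines $C_X$ for $n=2$, and the whole of $B$ for $n\ge3$.
\end{proof}

\section{Formality of Yukawa algebras for manifolds with $c_1=0$}

Assume that $c_1(X)=0$ in real cohomology, and give $X$ a Ricci-flat K\"ahler metric. By the decomposition theorem \cite{Bea}, $X=\widetilde X/\Gamma$, where $\widetilde X=T\times M$ is the product of a flat torus and a simply connected manifold with a holomorphic volume form $\Omega_M$. The finite group $\Gamma$ acts freely, through isometries of the two factors. Holomorphic forms on $\widetilde X$ are parallel, and $H^0(M,\Theta_M)=H_M^{0,1}=0$. Put $m=\dim M$.

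We use the Tian--Todorov theorem in the form recalled in \cite[\S9]{BM}. The subalgebra $L=\{\xi\mid\de\bi_\xi\Omega_M=0\}$ is quasi-isomorphic to $KS_M$. Its ideal $L'=\{\xi\mid\bi_\xi\Omega_M\in\operatorname{Im}\de\}$ is acyclic, and $L/L'=H^*(M,\Theta_M)$ has trivial differential and bracket.

Choose a $\Gamma$-equivariant contraction of $L$ onto $L/L'$ whose homotopy takes values in $L'$. Homotopy transfer gives an equivariant quasi-isomorphism $\gamma_M\colon H^*(M,\Theta_M)[1]\to KS_M[1]$, with trivial structure on the source, such that
\begin{equation}\label{eq.TT}
\de\,\bi_{\gamma_M(b)}\Omega_M=0,\qquad \pi\,\bi_{\gamma_M(b)}\Omega_M=\bi_b\Omega_M.
\end{equation}
Put $\varphi_M(b)=\pi\,\bi^m_{\gamma_M(b)}\Omega_M/m!$, with $\varphi_M=1$ if $M$ is a point. The source of this formal map lies in degrees $\ge0$, and its target $H_M^{0,*}[m]$ lies in degrees $\le0$. Hence $\varphi_M$ is an ordinary power series $H^1(M,\Theta_M)\to H^{0,m}_M$.

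The next lemma is a form of the known polynomiality of hyperk\"ahler periods; see \cite[\S6]{LY}.

\begin{lemma}\label{lem.HK}
If $M$ has a holomorphic symplectic form, then $\varphi_M$ is homogeneous of degree $m$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the form, $m=2r>0$ and $\Omega_M=\sigma^r$. Take $b$ with coefficients in an Artin ring, and put $u=1+\sP(\gamma_M(b))$. By Theorem~\ref{thm.period} and \eqref{eq.TT},
\[u\sigma=\sigma+\alpha+\beta,\qquad u\Omega_M=\Omega_M+\bi_b\Omega_M+\dots+\varphi_M(b),\]
with $\alpha$ of type $(1,1)$ and $\beta$ of type $(0,2)$. The deformed Hodge filtration is multiplicative, because $e^{\bi_\xi}$ is an algebra automorphism. So $(u\sigma)^r=u\Omega_M$ and $(u\sigma)^{r+1}=0$ in cohomology. Comparing types,
\[r\sigma^{r-1}\alpha=\bi_b\Omega_M,\qquad 2\sigma^r\beta+r\sigma^{r-1}\alpha^2=0,\qquad\varphi_M(b)=\beta^r.\]
The sheaf maps $\sigma^{r-1}\colon\Omega^1\to\Omega^{m-1}$ and $\sigma^r\colon\Oh\to\Omega^m$ are isomorphisms. Hence $\alpha$ is linear in $b$ and $\beta$ is quadratic.
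\end{proof}

\begin{theorem}\label{thm.CY}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ with $c_1(X)=0$ in $H^2(X,\mathbb R)$.
\begin{enumerate}
\item If a finite \'etale cover of $X$ is a product of tori and hyperk\"ahler manifolds, then $\Yuk_X$ is conical and $Y_B\cong C_X$.
\item $\Yuk_X$ is formal if and only if $n=2$ or $Y_B=B$. If $Y_B=B$, it is homotopy abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $E=H^0(T,\Theta_T)$ and $\Lambda=H_T^{0,*}$. Write $t=(a,b)$ according to the K\"unneth decomposition
\[H^*(\widetilde X,\Theta)=(E\otimes H^{0,*}_{\widetilde X})\oplus(H^*(M,\Theta_M)\otimes\Lambda).\]
Inside $KS_{\widetilde X}$, the elements of the first summand are closed, and they commute with each other and with $KS_M\otimes\Lambda$. Extending $\gamma_M$ linearly over $\Lambda$, we get an equivariant minimal model $\gamma(a,b)=a+\gamma_M(b)$ of $KS_{\widetilde X}[1]$, with trivial structure on the source. Its restriction to invariants is a minimal model of $KS_X[1]$.

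Let $\Omega=\Omega_T\wedge\Omega_M$ be a volume form. By \eqref{eq.TT}, the operator $\bl_{\gamma(t)}$ kills $H^{n,*}_{\widetilde X}=\Omega\wedge H^{0,*}_{\widetilde X}$. Since $\bi_{\gamma(t)}$ is a derivation, it follows that
\begin{equation}\label{eq.product}
\Phi\gamma(a,b)(\Omega\wedge\eta)=\det(a)\,\varphi_M(b)\,\eta,\qquad\eta\in H^{0,*}_{\widetilde X},
\end{equation}
where $\det(a)=\bi_a^{n-m}\Omega_T/(n-m)!$.

In case (1), Lemma~\ref{lem.HK} shows that $\Phi\gamma$ is homogeneous of degree $n$. It therefore equals its term of degree $n$, which is $\bi_t^n/n!$. This proves (1). If $n=2$, then $M$ is a point or a K3 surface, so $\Yuk_X$ is conical and hence formal.

For $n\ge3$ the model \eqref{eq.minimal} has no quadratic bracket, so it is formal if and only if $\Phi\gamma=0$ on invariants. This condition implies $Y_B=B$. It remains to prove the converse implication, for any $n\geq 2$.

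Decompose $E=E_0\oplus E_1$ as a representation, with $E_0=E^\Gamma$. Accordingly $\Lambda=\Lambda_0\otimes\Lambda_1$, $a=a_0+a_1$ and $\det(a)=\det(a_0)\det(a_1)$. Call \emph{weight} the degree in the factor $\Lambda_1\otimes H^{0,*}_M$ of $H^{0,*}_{\widetilde X}$; it is at most $\dim E_1+m$.

If $(a,b)$ is invariant, then $a_1$ has positive weight, because $(E_1\otimes\Lambda_0)^\Gamma=0$. So $\det(a_1)$ has weight at least $\dim E_1$, while $\varphi_M(b)$ has weight at least $m$. Thus \eqref{eq.product} lies in the top weight. It depends only on the weight zero parts of $a_0$ and $b$ and on the weight one part of $a_1$. Retaining only these parts, we have
\begin{equation}\label{eq.psi}
\det(a)\,\varphi_M(b)=\det(a_0)\,\psi(a_1,b),
\end{equation}
where $\psi$ is the $\Lambda_0$-linear extension of an ordinary power series on
\[K=(E_1\otimes\Lambda_1^1)^\Gamma\oplus H^1(M,\Theta_M)^\Gamma.\]

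If $\Omega$ is not invariant, then $\Gamma$ acts on the top weight by a nontrivial character, so $\Phi\gamma$ vanishes on invariants. If $\Omega$ is invariant, the equation of $Y_B$ is the restriction of \eqref{eq.psi} to $H^1(X,\Theta_X)=(E_0\otimes\Lambda_0^1)\oplus K$. There $\det(a_0)$ is the determinant of a generic square matrix, or $1$ if $E_0=0$. Hence $Y_B=B$ forces $\psi=0$, and again $\Phi\gamma=0$.
\end{proof}

For example, tori of dimension at least three have conical but nonformal Yukawa algebras.

\section{Polynomial identities modulo a Jacobian ideal}\label{sec.algebra}

This section contains the algebra needed for hypersurfaces. Let $n\ge2$, $N=n+2$ and $S=\C[x_1,\dots,x_N]$. Let $f\in S_d$ define a smooth hypersurface, and assume $e:=d-N\ge0$. Write $f_j$ and $f_{ij}$ for its partial derivatives, and put $J=(f_1,\dots,f_N)$ and $R=S/J$.

The $f_j$ form a regular sequence. By Macaulay's theorem \cite[Ch.~6]{Voi}, $R$ vanishes above degree $nd+2e$, and there is a functional $\rho$ on $S_{nd+2e}$, with kernel $J_{nd+2e}$, which induces perfect pairings $R_k\times R_{nd+2e-k}\to\C$.

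We regard tensor products of the $S_k$ as spaces of multihomogeneous polynomials in vector variables. Put $[yx]=y_1x_2-y_2x_1$, and let $[yzx]$ be the determinant of the first three coordinates of $y,z,x$. Let $\Sch_\lambda$ be the irreducible $GL_N$-module of highest weight $\lambda$. We use two classical facts \cite{Ful}.
\begin{itemize}
\item A highest weight vector of weight $\lambda$ in $\C[y,z,x]$ is $[yzx]^{\lambda_3}$ times a polynomial in the first two coordinates of $y,z,x$.
\item $S_a\otimes S_c=\bigoplus_{0\le k\le\min(a,c)}\Sch_{(a+c-k,k)}$, with highest weight vectors $[yx]^ky_1^{a-k}x_1^{c-k}$.
\end{itemize}
The summands with $k\ge m$ make up the space $I^m$ of polynomials vanishing to order at least $m$ along $y=x$. For $m\le\min(a,c)$, the equivariant map
\[j^m\colon S_a\otimes S_c\to S_m\otimes S_{a+c-m},\qquad G\otimes P\mapsto\sum_{|\nu|=m}\frac{y^\nu}{\nu!}\otimes P\,\de^\nu G,\]
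has kernel $I^{m+1}$ by Euler's formula. Comparing decompositions shows that it is surjective.

\begin{lemma}\label{lem.operator}
Let $m\le2$ and $c>d$. Let $\Lambda$ be a functional on $S_d\otimes S_c$ which vanishes on $I^{m+1}$ and on $S_d\otimes J_c$. Then $\Lambda(G,P)=\rho(P\,DG)$ for an operator $D=\sum_{|\nu|=m}r_\nu\de^\nu$ with coefficients of degree $(n-1)d+2e+m-c$. In particular $\Lambda=0$ if this number is negative.
\end{lemma}

\begin{proof}
Suppose that $j^m\phi=\sum f_i\psi_i$. As $c-d+1\ge m$, we can write $\psi_i=j^m\phi_i$. Then $\phi-\sum f_i(x)\phi_i\in I^{m+1}$, so $\Lambda(\phi)=0$. Thus $\Lambda$ factors through $S_m\otimes R_{c+d-m}$, and Macaulay's theorem gives the result.
\end{proof}

We shall polarize identities of degree $n+1$ in $G\in S_d$. Regard $\tau\in S_d^{\otimes(n+1)}$ as a polynomial in vectors $x^0,\dots,x^n$, and abbreviate $[x^ix^j]$ and $[x^ix^jx^k]$ to $[ij]$ and $[ijk]$. The polarization of a form $\Lambda(G,G^n)$, evaluated at $\tau$, is the average of $\Lambda$ over the specializations of $\tau$ in which one variable becomes $y$ and the others become $x$. The analogous rule holds for $\mu(G^{n+1})$, $T(G,G,G^{n-1})$ and $\beta(G^2,G^2)$, where $\mu,T,\beta$ are multilinear. A specialization kills any bracket in which two variables become equal. So we can isolate terms by taking $\tau$ divisible by suitable brackets.

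\begin{proposition}\label{prop.general}
Assume $d>N$. For $a,b\in S_e$, let $\mu_{a,b}$ be a functional on $S_{(n+1)d}$ such that
\[\mu_{a,b}(Pf_j)=\rho\big(P(b\,\de_ja-a\,\de_jb)\big)\qquad\text{for all }j\text{ and }P\in S_{nd+1}.\]
Then for some $a,b$ the form $G\mapsto\mu_{a,b}(G^{n+1})$ is not in the ideal generated by the forms $G\mapsto\rho(PG^n)$, $P\in S_{2e}$.
\end{proposition}

\begin{proof}
Suppose the contrary, and fix $a,b$. Then $\mu_{a,b}(G^{n+1})=\Lambda(G,G^n)$ for a functional $\Lambda$ vanishing on $S_d\otimes J_{nd}$. Polarize, and evaluate on multiples of $[01][02]$ and their $GL_N$-translates. Only the specialization $x^0=y$ survives, so $\Lambda(I^2)=0$.

By Lemma~\ref{lem.operator} there is a polynomial vector field $v=\sum v_i\de_i$ with $\mu_{a,b}(G^{n+1})=\rho(v(G^{n+1}))$. The powers $G^{n+1}$ span $S_{(n+1)d}$, so $\mu_{a,b}=\rho\circ v$. Evaluating at $Pf_j$ gives
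\[b\,\de_ja-a\,\de_jb\equiv v(f_j)\equiv\de_j(vf)\pmod J,\]
and hence $2b\,\de_ja\equiv\de_j(ab+vf)$. The vectors $(b\,\de_ja)_j$ span $S_{2e-1}^{\oplus N}$, by surjectivity of $j^1$. So the gradient map $S_k\to R_{k-1}^{\oplus N}$ is onto, where $k=2e\ge2$.

This contradicts a dimension count. Put $s_i=\dim S_i$. Then
\[s_k=\Big(1+\frac{N-1}k\Big)s_{k-1},\qquad\dim R_{k-1}\ge s_{k-1}-Ns_{k-d}.\]
If $k<d$, we get $N\dim R_{k-1}=Ns_{k-1}>s_k$. If $k\ge d$, then $k\ge2N$, so $s_k<\frac32s_{k-1}$. On the other hand $k=2d-2N$ gives
\[\frac{s_{k-d}}{s_{k-1}}=\prod_{i=1}^{N-1}\frac{k-d+i}{k-1+i}\le2^{1-N}.\]
As $N\ge4$, we conclude that $N\dim R_{k-1}\ge N(1-N2^{1-N})s_{k-1}\ge2s_{k-1}>s_k$.
\end{proof}

For the rest of the section assume $d=N$ and $n\ge3$, and put $c=(n-1)d$. We need a version of Lemma~\ref{lem.operator} with three variables. Its proof uses the Koszul complex in the manner of Green's generalization of Macaulay's theorem \cite{Gre}.

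On $\proj^{N-1}$, with coordinate $x$, put $\sJ=S_1\otimes\Oh(d-1)$ and $\sV=S_d\otimes S_d\otimes\Oh$. Define
\[\sE=\begin{cases}(\sJ\otimes S_d)\oplus(S_d\otimes\sJ)&\text{if }n\ge4,\\ (\sJ\otimes S_d)\oplus(S_d\otimes\sJ)\oplus(S_{2d}\otimes\Oh)&\text{if }n=3.\end{cases}\]
Let $\alpha\colon\sV\to\sE$ have components $j^1\otimes1$, $1\otimes j^1$ and, for $n=3$, multiplication. Its kernel $\sK$ and cokernel $\sC$ are homogeneous bundles. Sections of $\sK(c)$ are the polynomials $\phi(y,z,x)$ of degree $(d,d,c)$ which vanish to order two along $y=x$ and along $z=x$, and which for $n=3$ also vanish along $y=z$.

\begin{lemma}\label{lem.koszul}
Let $\phi\in H^0(\sV(c))$ and suppose that $\alpha\phi=\sum f_j\psi_j$ with $\psi_j\in H^0(\sE(c-d+1))$. Then $\phi\in H^0(\sK(c))+S_d\otimes S_d\otimes J_c$.
\end{lemma}

\begin{proof}
We first describe $\sC$. The map $j^1\colon S_d\otimes\Oh\to\sJ$ is onto, and its kernel at $x$ consists of the forms singular at $x$. So $\sC=\sJ\otimes\sJ$ for $n\ge4$. Products of two forms singular at $x$ span the forms of degree $2d$ with multiplicity at least four at $x$, as one checks on monomials. So for $n=3$ we have an exact sequence
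\[0\to S_3\otimes\Oh(2d-3)\to\sC\to\sJ\otimes\sJ\to0.\]
In both cases $\bigoplus_tH^0(\sC(t))$ is a free $S$-module, and by Pieri's rule its constituents $\Sch_\lambda$ have $\lambda_3\le1$. Line bundles on $\proj^{N-1}$ have no $H^1$ or $H^2$. Hence the complex
\begin{equation}\label{eq.sections}
H^0(\sV(t))\to H^0(\sE(t))\to H^0(\sC(t))\to0
\end{equation}
has cohomology $H^1(\sK(t))$ at its second term and $H^2(\sK(t))$ at its third.

We claim that
\begin{equation}\label{eq.vanishing}
H^1(\sK(t))=0\ \text{ for }t\ge d+1,\qquad H^2(\sK(t))=0\ \text{ for }t\ge0.
\end{equation}
By the Euler sequence, the composition factors of the homogeneous bundle $\sV(t)$, and so those of $\sK(t)$, have the form $\Sch_{(k,l)}(\Omega^1(1))\otimes\Oh(s)$ with $k\ge l\ge0$ and $s\ge t$. By Bott's theorem \cite[Ch.~4]{Wey}, the $H^1$ of such a factor is zero or $\Sch_{(k-1,s+1,l)}$, and its $H^2$ is zero or $\Sch_{(k-1,l-1,s+2)}$.

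For $t\ge0$, a constituent of $H^2(\sK(t))$ thus has $\lambda_3\ge2$, and so cannot occur in $H^0(\sC(t))$. A constituent of $H^1(\sK(t))$ has $\lambda_2\ge t+1$. But $H^0(\sE(t))$ is a sum of copies of $S_1\otimes S_d\otimes S_{t+d-1}$ and $S_{2d}\otimes S_t$, whose constituents have $\lambda_2\le\max(d+1,t)$. This proves \eqref{eq.vanishing}.

The images $\bar\psi_j$ of the $\psi_j$ in the free module $\bigoplus_tH^0(\sC(t))$ satisfy $\sum f_j\bar\psi_j=0$. By regularity, $\bar\psi_j=\sum_kf_k\bar\psi_{jk}$ with $\bar\psi_{jk}$ skew in $j,k$. As $c-2d+2\ge0$, we can lift the $\bar\psi_{jk}$ to skew sections $\psi_{jk}$ of $\sE(c-2d+2)$. Replacing $\psi_j$ by $\psi_j-\sum_kf_k\psi_{jk}$, we may assume $\bar\psi_j=0$. As $c-d+1\ge d+1$, exactness of \eqref{eq.sections} gives $\psi_j=\alpha\phi_j$. Then $\phi-\sum f_j\phi_j\in H^0(\sK(c))$.
\end{proof}

\begin{proposition}\label{prop.CY}
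Assume $d=N$ and $n\ge3$. Let $\mu$ be a functional on $S_{(n+1)d}$ and $q\colon S_d\to S_d$ a quadratic map such that
\begin{equation}\label{eq.identity}
\mu(G^{n+1})=\rho\big(G^{n-1}q(G)\big)\qquad\text{for all }G\in S_d.
\end{equation}
Then $\mu$ vanishes on $(J^2)_{(n+1)d}$.
\end{proposition}

\begin{proof}
Write $q(G,G')$ for the polarization of $q$, and define a functional on $H^0(\sV(c))$ by $T(G,G',P)=\rho(P\,q(G,G'))$.

\smallskip
\emph{Step 1: $T$ vanishes on $H^0(\sK(c))$.} For $\tau\in S_d^{\otimes(n+1)}$ and $i<j$, let $\tau_{ij}$ be the specialization with $x^i=y$, $x^j=z$ and all other variables equal to $x$. The polarization of \eqref{eq.identity} is
\[\binom{n+1}2\mu\big(\tau(x,\dots,x)\big)=\sum_{i<j}T(\tau_{ij}).\]
Let $\sN$ be the space of all $\tau_{01}$, where $\tau$ ranges over the elements whose other specializations $\tau_{ij}$ vanish. It is a $GL_N$-submodule, and $T(\sN)=0$.

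For each product in the left column below, only the specialization $(i,j)=(0,1)$ is nonzero. Its value is in the middle column.
\[\begin{array}{lll}
{[012][013]}&{[yzx]^2}&n\ge3\\[2pt]
{[012][03][13]}&{[yzx][yx][zx]}&n\ge3\\[2pt]
{[02][03][13][14]}&{[yx]^2[zx]^2}&n\ge4\\[2pt]
{[01][02][03][12][13]}\qquad&{[yz][yx]^2[zx]^2}\qquad&n=3
\end{array}\]
Each product has degree at most $3<d$ in every variable. Hence $\sN$ contains all multiples, of degree $(d,d,c)$, of the applicable entries in the middle column.

Let $\phi=[yzx]^{\lambda_3}\phi'$ be a highest weight vector of $H^0(\sK(c))$, with $\phi'$ involving only the first two coordinates. The determinant $[yzx]$ vanishes to order one along each of the three diagonals. The order of $\phi'$ along $y=x$ is the multiplicity of its factor $[yx]$, and likewise for the other diagonals. So $\phi$ is a multiple of the first entry if $\lambda_3\ge2$, of the second if $\lambda_3=1$, and of the third or fourth if $\lambda_3=0$. Thus $H^0(\sK(c))\subseteq\sN$.

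\smallskip
\emph{Step 2: a normal form.} The functional $T$ also vanishes on $S_d\otimes S_d\otimes J_c$. By Lemma~\ref{lem.koszul}, it is the composition of $\alpha$ with a functional on $H^0(\sE(c))$ vanishing on multiples of the $f_j$. By Macaulay's theorem,
\[T(G,G,P)=\rho\big(P\,(n\,v_G(G)+\kappa(G^2))\big).\]
Here $v_G$ is a vector field with linear coefficients, depending linearly on $G$, and $\kappa\colon S_{2d}\to S_d$ is linear, with $\kappa=0$ for $n\ge4$. So \eqref{eq.identity} becomes
\begin{equation}\label{eq.normal}
\mu(G^{n+1})=\Lambda(G,G^n)+\beta(G^2,G^2),\qquad\Lambda(G,P)=\rho(v_GP).
\end{equation}
For $n\ge4$ we have $\beta=0$. For $n=3$, the symmetric form $\beta(P,P')=\frac12\rho(P\kappa(P')+P'\kappa(P))$ vanishes on $J_{2d}\times J_{2d}$.

\smallskip
\emph{Step 3: $\Lambda=0$.} Polarize \eqref{eq.normal}, and evaluate on multiples of $[01][02][03]$ and their translates. The terms in $\mu$ and $\beta$ vanish, and we get $\Lambda(I^3)=0$.

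For each $j$, Lemma~\ref{lem.operator} with $m=2$ now applies to the functional
\[(G,P)\mapsto\Lambda(G,Pf_j)=\rho\big(P\,v_G(f_j)\big),\qquad P\in S_{c+1}.\]
It gives $v_G(f_j)\equiv D_jG$ modulo $J$, where $D_j=\sum_{|\nu|=2}r_\nu\de^\nu$ has linear coefficients. The image of $D_j\colon S_d\to S_{d-1}$ lies in $\sum_iS_1f_{ij}+J_{d-1}$. So $D_j$ has rank at most $N^2+N$.

Operators of this shape form the module $S_1\otimes S_2^\vee$, whose highest weight vectors are, up to scalars, $x_1\de_N^2$ and $\sum_ix_i\de_i\de_N$. Their ranks on $S_d$ are $\dim S_{d-2}$ and $\dim S_{d-1}$. The nonzero operators of rank at most a given number form a closed invariant subset of the projectivized module. By Borel's fixed point theorem, this subset contains a highest weight vector if it is nonempty. Since $d=N\ge5$, every nonzero operator therefore has rank at least
\[\dim S_{d-2}\ge\binom{N+2}3>N^2+N.\]
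Hence $D_j=0$ for all $j$, and $\Lambda$ vanishes on $S_d\otimes J_{nd}$. Now Lemma~\ref{lem.operator} applies to $\Lambda$ itself. The coefficients have degree $2-d<0$, so $\Lambda=0$.

\smallskip
\emph{Step 4: conclusion.} For $n\ge4$ we get $\mu=0$. For $n=3$ we are left with $\mu(G^4)=\beta(G^2,G^2)$. Evaluating its polarization on multiples of $[01][02]$ and their translates gives $\beta(I^2)=0$. The summand $\Sch_{(4d-1,1)}$ of $S_{2d}\otimes S_{2d}$ is skew, so $\beta$ kills it too. Thus $\beta(P,P')$ depends only on $PP'$. As fourth powers span $S_{4d}$, it equals $\mu(PP')$. So $\mu$ vanishes on $J_{2d}J_{2d}=(J^2)_{4d}$.
\end{proof}

\section{Yukawa algebras of projective hypersurfaces}

We keep the notation of Section~\ref{sec.algebra}, with any $d\ge N$, and let $X=\{f=0\}\subset\proj^{n+1}$. In smaller degree $H^{n,0}=0$, so that $Y_B=B$ trivially.

Assume $(n,d)\ne(2,4)$. Then $H^1(X,\Theta_X)=R_d$, and the family $\{f-G=0\}$, $G\in S_d$, has surjective Kodaira--Spencer map \cite[Ch.~6]{Voi}. So $B$ is smooth and the classifying map $(S_d,0)\to B$ is a submersion. Let $\widetilde Y$ be the preimage of $Y_B$, and let $\widetilde C$ be the preimage of $C_X$ under $S_d\to R_d$. Then
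\begin{equation}\label{eq.stable}
\widetilde Y\cong Y_B\times(J_d,0),\qquad\widetilde C\cong C_X\times(J_d,0).
\end{equation}

Let $\omega$ be the standard generator of $H^0(\proj^{n+1},\Omega^{n+1}(N))$. For $b\in S_e$ and $P\in S_{kd+e}$, put
\[\ell_b(P)=\int_X\Res\frac{P\,\omega}{f^{k+1}}\cup\Res\frac{b\,\omega}f.\]
We use the following results of Griffiths \cite{Gri} and Carlson--Griffiths \cite{CG}. The residues with $k=0$ make up $H^{n,0}$. In general the first residue lies in $F^{n-k}$, so $\ell_b(P)=0$ for $k<n$. For a suitable normalization of $\rho$, we have $\ell_b(P)=\rho(bP)$ when $k=n$. Finally, reduction of the pole order gives
\begin{equation}\label{eq.GD}
(n+1)\,\ell_b(Pf_j)=\rho(b\,\de_jP),\qquad P\in S_{nd+e+1}.
\end{equation}

\begin{lemma}\label{lem.equations}
The ideal of $\widetilde Y$ is generated by the series
\[\Phi_{a,b}(G)=\rho(abG^n)+\sum_{k>n}\ell_b(aG^k),\qquad a,b\in S_e.\]
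The ideal of $\widetilde C$ is generated by the forms $\rho(abG^n)$.
\end{lemma}

\begin{proof}
The classes $\Res(a\omega/(f-G))$, $a\in S_e$, generate the Hodge bundle $F^n$, and $F^1H^n(X,\C)$ is the orthogonal of $H^{n,0}$. The periods of these classes are integrals over fixed tubes around cycles of $X$. On such a tube, $1/(f-G)=\sum_kG^k/f^{k+1}$ converges uniformly for small $G$. So $\Phi_{a,b}$ is the cup product of the parallel transport of $\Res(a\omega/(f-G))$ with $\Res(b\omega/f)$. This proves the first claim. The terms of degree $n$ in these equations are the components of the Yukawa coupling, by the formula for $\Phi$, and this proves the second.
\end{proof}

\begin{theorem}\label{thm.hyp}
Let $X\subset\proj^{n+1}$ be a smooth hypersurface of degree $d\ge n+2$, with $n\ge2$. The following are equivalent:
\begin{enumerate}
\item $X$ is a quartic surface;
\item $\Yuk_X$ is formal;
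\item $\Yuk_X$ is conical;
\item $Y_B\cong C_X$;
\item $\Oh_{Y_B}/\mathfrak m^{n+2}\cong\Oh_{C_X}/\mathfrak m^{n+2}$, where $\mathfrak m$ denotes the maximal ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies the others by \cite[Thm.~9.2]{BM} or Theorem~\ref{thm.CY}. Assume $(n,d)\ne(2,4)$. We show first that (5) fails. If it held, then by \eqref{eq.stable} the local rings of $\widetilde Y$ and $\widetilde C$ would also be isomorphic modulo $\mathfrak m^{n+2}$.

Suppose that $d>N$. By Lemma~\ref{lem.equations}, the ideal of initial forms of $\widetilde Y$ contains the ideal of $\widetilde C$. Their Hilbert functions agree in degree $n+1$, so the two ideals agree in that degree. The series $(n+1)(\Phi_{a,b}-\Phi_{b,a})$ has no terms of degree $\le n$, and its term of degree $n+1$ is $\mu_{a,b}(G^{n+1})$, where
\[\mu_{a,b}(P)=(n+1)\big(\ell_b(aP)-\ell_a(bP)\big).\]
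So all these forms lie in the ideal of $\widetilde C$. But \eqref{eq.GD} gives $\mu_{a,b}(Pf_j)=\rho(P(b\,\de_ja-a\,\de_jb))$, and this contradicts Proposition~\ref{prop.general}.

Suppose that $d=N$, so that $n\ge3$. Both germs are hypersurfaces, and the isomorphism gives
\[\Phi_{1,1}(G)\equiv u(G)\,\rho\big(\theta(G)^n\big)\pmod{\mathfrak m^{n+2}}\]
for a unit $u=u_0+u_1+\cdots$ and a formal automorphism $\theta=\theta_1+\theta_2+\cdots$ of $(S_d,0)$. In degree $n$ this reads $\rho(G^n)=u_0\,\rho(\theta_1(G)^n)$. Replacing $\theta$ by $\theta_1^{-1}\theta$ and $u$ by $u/u_0$, we may assume that $\theta_1$ is the identity and $u_0=1$. In degree $n+1$ we then find
\[\ell_1(G^{n+1})=\rho\big(G^{n-1}(u_1(G)\,G+n\,\theta_2(G))\big).\]
By Proposition~\ref{prop.CY}, $\ell_1$ vanishes on $(J^2)_{(n+1)d}$. By \eqref{eq.GD},
\[0=(n+1)\,\ell_1(Pf_if_j)=\rho(Pf_{ij})\qquad\text{for all }P\in S_{(n-1)d+2}.\]
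Hence every $f_{ij}$ lies in $J_{d-2}=0$, which is absurd.

Thus (5) fails, and so does (4). By the Lefschetz theorem $H^{0,n-1}=H^{n,1}=0$, so $W^{-1}=0$. Lemma~\ref{lem.germ} then excludes (3), and also (2) when $n=2$. For $n\ge3$ it excludes (2) because $Y_B\ne B$: the products $abG^n$ span $S_{nd+2e}$, so the forms $\rho(abG^n)$ are not all zero.
\end{proof}

For $d=n+2$ the tangent cone of $Y_B$ is $C_X$. So for a Calabi--Yau hypersurface of dimension at least three, $Y_B$ is not isomorphic to any cone.

\begin{example}
For the Fermat quintic $f=x_1^5+\dots+x_5^5$, the obstruction can be seen on a single direction. Take $G=x_1^2(x_2^3+x_3^3+x_4^3+x_5^3)$. Then $G^2\in J$, so $G$ is a singular point of the Yukawa cubic $\rho(G^3)$. On the other hand, \eqref{eq.GD} gives
\[\ell_1(G^4)=\tfrac{24}5\,\rho(x_1^3x_2^3x_3^3x_4^3x_5^3)\ne0.\]
So the quartic term of the equation of $\widetilde Y$ is not in the Jacobian ideal of the cubic term.
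\end{example}

\end{document}
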